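\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{proposition-definition}[lemma]{Proposition-Definition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calD}{{\mathcal{D}}}
\newcommand{\calM}{{\mathcal{M}}}
\newcommand{\calU}{{\mathcal{U}}}
\newcommand{\calV}{{\mathcal{V}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\dd}{{\mathsf{d}}}
\newcommand{\Kfull}{{K_{\mathrm{full}}}}
\newcommand{\cls}[1]{\langle #1 \rangle}

\DeclareMathOperator{\tr}{tr}
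\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}

\begin{document}
\title{Invertible subalgebras and blending: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Haah's theorem that
quantum cellular automata (QCA) on~$\mathbb Z^{\mathsf d}$,
taken modulo blending and shifts,
form a group isomorphic to the Brauer group of invertible subalgebras
on~$\mathbb Z^{\mathsf d-1}$.
The proof rests on one identity, which describes the image of a slab under a QCA.
Read in one direction, the identity defines an index.
Read in the other, it constructs a blending between any two QCA of equal index.
The argument is self-contained and uses only linear algebra.
\end{abstract}

\maketitle

A quantum cellular automaton (QCA) on~$\ZZ^\dd$
changes the operator algebra of a half space only near the bounding hyperplane.
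What it leaves there is a boundary algebra~\cite{GNVW,FH}, which lives on~$\ZZ^{\dd-1}$.
Haah~\cite{Haah} characterized these algebras intrinsically as invertible subalgebras,
and proved that their Brauer group is isomorphic to
the group of QCA modulo blending and shifts~\cite[Thm.~3.15]{Haah}.
In this paper we reprove that theorem, with the same isomorphism,
for every~$\dd \ge 1$ and arbitrary finite local dimensions.
The statement is~\ref{thm:main}.

The Brauer class of a boundary algebra determines a blending class only up to shifts.
For this reason the proof in~\cite{Haah} needs one argument, with quantum circuits,
to show that blending classes form a group,
and another to blend a QCA with trivial boundary algebra into a pair of opposite translations.
We avoid both by dividing out the shifts last.
Our starting point is that a QCA maps the algebra of a thick slab onto
\[
 (\text{an algebra at the left face}) \otimes (\text{the full algebra of the interior})
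 \otimes (\text{an algebra at the right face}).
\]
This yields an index, valued in the Grothendieck group of invertible subalgebras,
that can be computed at either face.
Conversely, an equality between the indices of two QCA
amounts to an isomorphism of exactly this shape,
with the left face taken from one QCA and the right face from the other.
Inserting that isomorphism between the two QCA blends them.
Thus, to blend is to have the same index,
and the equivalence relation and the group axioms need no proof of their own.
A second simplification concerns the fact that
an invertible subalgebra is a tensor factor.
We get it from a short computation with the trace,
in place of an analysis of central projectors in nested boxes.

The pattern of the proof is due to Gross, Nesme, Vogts, and Werner~\cite{GNVW},
who showed for~$\dd = 1$ that a locally computable ratio of dimensions
decides whether two QCA can be joined.
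We replace their dimensions by classes of algebras.
Ludewig~\cite{Ludewig} has already identified a Grothendieck group
as the higher-dimensional home of their index:
he shows that the group of QCA on~$\ZZ^\dd$ modulo circuits is
$K_0$ of Azumaya nets on~$\ZZ^{\dd-1}$,
by constructing a coarse homology theory from algebraic $K$-theory spectra.
His work follows that of Ji and Yang~\cite{JY},
who built a spectrum of QCA and related the Brauer group to QCA modulo stabilized circuits.
Jones, Sopenko, and Thorngren~\cite{JST} extend Haah's argument
to infinite-dimensional and fermionic sites;
see also~\cite{KLH} for fermions.
The definitions below and the pumping QCA of~\ref{lem:pump} are Haah's.
Citations attached to statements record their origin;
no result from these papers is assumed.

We fix notation in~\S\ref{sec:setup},
and present the Brauer group as a quotient of a Grothendieck group in~\S\ref{sec:groups}.
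The index and the proof of the theorem are in~\S\ref{sec:QCA}.
In~\S\ref{sec:discussion} we compare the steps with those of~\cite{Haah}.

\tableofcontents

\section{Setup}\label{sec:setup}

Let $\Lambda$ be a lattice~$\ZZ^k$, $k \ge 0$, with the $\ell_\infty$-distance,
and write $S^{+\ell}$ for the closed $\ell$-neighborhood of~$S \subseteq \Lambda$.
A {\bf local dimension assignment} is any function $p : \Lambda \to \ZZ_{>0}$, bounded or not.
For finite~$S$, let $\Mat(S,p)$ be the tensor product over~$s \in S$
of the algebras of complex $p(s) \times p(s)$ matrices;
for infinite~$S$, take the union over finite subsets.
We call $\Mat(\Lambda,p)$ a {\bf local operator algebra}, and omit~$p$ when it is understood.
Tensor products are algebraic,
and $\Mat(\Lambda,p) \otimes \Mat(\Lambda,q)$ is identified site by site with~$\Mat(\Lambda,pq)$.
All subalgebras and homomorphisms are unital and respect the adjoint~$\dag$.

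The {\bf support}~$\Supp(x)$ is the smallest~$S$ with $x \in \Mat(S)$.
A site~$s$ lies outside~$\Supp(x)$ exactly when $x$ commutes with~$\Mat(\{s\})$.
The normalized trace~$\tr$ on~$\Mat(\Lambda)$ satisfies $\tr(x^\dag x) > 0$ for~$x \neq 0$,
and $\tr(xy) = \tr(x)\tr(y)$ when $x$ and~$y$ have disjoint supports.

Consider a tensor product $\calM_1 \otimes \calM_2$, which is either
$\Mat(S) \otimes \Mat(\Lambda \setminus S)$ or $\Mat(\Lambda,p) \otimes \Mat(\Lambda,q)$,
and subalgebras $\calU \subseteq \calM_1$ and $\calV \subseteq \calM_2$.
A {\bf Schmidt decomposition} of~$z \in \calU \otimes \calV$ is an expression
$z = \sum_i u_i \otimes v_i$, with $u_i \in \calU$ and $v_i \in \calV$,
that has as few terms as possible.
The~$u_i$ are then linearly independent, and so are the~$v_i$.
Since $[t \otimes \one, z] = \sum_i [t,u_i] \otimes v_i$,
\begin{equation}\label{eq:schmidt}
 \text{any $t \in \calM_1$ that commutes with $z$ commutes with every $u_i$,}
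\end{equation}
and likewise for~$\calM_2$ and the~$v_i$.
Taking single-site operators for~$t$ shows that all $u_i$ and~$v_i$ are supported in~$\Supp(z)$.

A homomorphism~$\phi$ between subalgebras of local operator algebras on~$\Lambda$
is {\bf locality-preserving} if there is an integer~$\ell \ge 0$, a {\bf spread} of~$\phi$,
with $\Supp(\phi(x)) \subseteq \Supp(x)^{+\ell}$ for all~$x$.
If the domain is~$\Mat(\Lambda)$, it suffices to test single-site operators.
If the domain is~$\calU \otimes \calV$, it suffices to test products~$u \otimes v$,
by the Schmidt decomposition.
In particular, tensor products of locality-preserving maps are locality-preserving.

\begin{definition}\label{def:invertible}
Two mutually commuting subalgebras $\calA, \calB \subseteq \Mat(\Lambda)$
are {\bf complements} of each other, with spread~$\ell$,
if each $x \in \Mat(\Lambda)$ is a finite sum $\sum_i a_i b_i$
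in which all $a_i \in \calA$ and $b_i \in \calB$ are supported in~$\Supp(x)^{+\ell}$.
A subalgebra is {\bf invertible}, with spread~$\ell$, if it has such a complement.
\end{definition}

In~\cite[Def.~1.1]{Haah} the complement is required to be the commutant of~$\calA$.
This is the same notion of invertibility:
the commutant contains any complement, and is then a complement itself.
In our phrasing it is evident that a complement is invertible.

\section{Grothendieck and Brauer groups of invertible subalgebras}\label{sec:groups}

In this section all algebras live on one lattice~$X$,
with varying local dimension assignments.
We begin with the property called visible simplicity in~\cite{FH}.

\begin{lemma}[{\cite[Lem.~2.2]{Haah}}]\label{lem:witness}
Let $\calA$ be invertible with spread~$\ell$, and let $F \subseteq X$.
If $z \in \calA$ commutes with $\calA \cap \Mat(F^{+\ell})$,
then $\Supp(z)$ is disjoint from~$F$.
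\end{lemma}

\begin{proof}
Write $x \in \Mat(F)$ as $\sum_i a_i b_i$ according to~\ref{def:invertible}.
Then $z$ commutes with every~$a_i$ and every~$b_i$, and so with~$x$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $\calA$ be invertible with spread~$\ell$.
If an isomorphism $\phi : \calA \to \calC$ has spread~$k$, then $\phi^{-1}$ has spread~$k+\ell$.
\end{lemma}

\begin{proof}
Let $y \in \calC$ and $s \notin \Supp(y)^{+(k+\ell)}$.
Then $y$ commutes with $\phi(\calA \cap \Mat(\{s\}^{+\ell}))$, the supports being disjoint.
Apply~\ref{lem:witness} to $z = \phi^{-1}(y)$ and $F = \{s\}$.
\end{proof}

We write $\calA_1 \cong \calA_2$ if there is a locality-preserving isomorphism $\calA_1 \to \calA_2$.
By~\ref{lem:inverse}, this is an equivalence relation on invertible subalgebras.

\begin{lemma}[{cf.~\cite[Cor.~2.5, Prop.~2.8]{Haah}}]\label{lem:factor}
If $\calA$ and $\calB$ are complements in~$\Mat(X,p)$,
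then the multiplication map $\mul : a \otimes b \mapsto ab$
gives $\calA \otimes \calB \cong \Mat(X,p)$.
\end{lemma}

\begin{proof}
The map is a surjective homomorphism of spread~$0$, so only injectivity is in question.
We claim that $\tr(ab) = \tr(a)\tr(b)$ for $a \in \calA$ and $b \in \calB$.
Put $\calD = \calA \cap \Mat(\Supp(a)^{+\ell})$, where $\ell$ is a spread of the pair.
This algebra is finite dimensional, it contains $a$ and~$\one$,
and the bilinear form $\tr(yy')$ is nondegenerate on it.
Hence there is $z \in \calD$ with $\tr(zy) = \tr(by)$ for all~$y \in \calD$.
For $y,y' \in \calD$,
\[
 \tr([z,y]y') = \tr(z[y,y']) = \tr(b[y,y']) = \tr([b,y]y') = 0 .
\]
So $z$ commutes with~$\calD$, and by~\ref{lem:witness} its support is disjoint from that of~$a$.
Therefore $\tr(ba) = \tr(za) = \tr(z)\tr(a) = \tr(b)\tr(a)$, as claimed.

The claim says that $\mul$ preserves the trace.
If $\mul(c) = 0$, then $\tr(c^\dag c) = \tr(\mul(c^\dag c)) = 0$, and~$c = 0$.
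\end{proof}

If $\calB_1,\calB_2$ are complements of~$\calA_1,\calA_2$,
then $\calB_1 \otimes \calB_2$ is a complement of~$\calA_1 \otimes \calA_2$,
as one sees by applying~\ref{def:invertible} to the components of a Schmidt decomposition.
Thus invertible subalgebras on~$X$, up to~$\cong$,
form a commutative monoid under~$\otimes$ with unit~$\CC$.

\begin{definition}
Let $K$ be the {\bf Grothendieck group} of this monoid.
Its elements are differences $\cls{\calA_1} - \cls{\calA_2}$,
addition is induced by~$\otimes$,
and $\cls{\calA_1} = \cls{\calA_2}$ means that
$\calA_1 \otimes \calC \cong \calA_2 \otimes \calC$ for some invertible~$\calC$.
Let $\Kfull$ be the subgroup of all differences $\cls{\Mat(X,q_1)} - \cls{\Mat(X,q_2)}$.

Invertible subalgebras $\calA_1,\calA_2$ are {\bf stably equivalent}~\cite[Def.~2.9]{Haah}
if $\calA_1 \otimes \Mat(X,q_1) \cong \calA_2 \otimes \Mat(X,q_2)$ for some~$q_1,q_2$.
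The stable equivalence classes~$[\calA]$, with the operation~$\otimes$,
make up the {\bf Brauer group} of~$X$.
\end{definition}

\begin{proposition}\label{prop:K}
\begin{enumerate}
\item[(i)] $\cls{\calA_1} = \cls{\calA_2}$ if and only if
$\calA_1 \otimes \Mat(X,w) \cong \calA_2 \otimes \Mat(X,w)$ for some~$w$.
\item[(ii)] The Brauer group is an abelian group,
isomorphic to $K/\Kfull$ by $[\calA] \mapsto \cls{\calA} + \Kfull$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Given $\calA_1 \otimes \calC \cong \calA_2 \otimes \calC$,
tensor both sides with a complement of~$\calC$ and use~\ref{lem:factor}.
The converse holds by definition.

(ii) We have $\cls{\calA_1} - \cls{\calA_2} \in \Kfull$ exactly when
$\cls{\calA_1 \otimes \Mat(X,q_1)} = \cls{\calA_2 \otimes \Mat(X,q_2)}$ for some~$q_1,q_2$.
By~(i), with $w$ absorbed into $q_1$ and~$q_2$, this is stable equivalence.
So the map is well defined and injective, and it turns $\otimes$ into~$+$.
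It is onto because, by~\ref{lem:factor},
$\cls{\calA_1} - \cls{\calA_2} \equiv \cls{\calA_1 \otimes \calB_2}$ modulo~$\Kfull$
for a complement~$\calB_2$ of~$\calA_2$.
\end{proof}

\section{Boundary algebras and blending of QCA}\label{sec:QCA}

Let $\dd \ge 1$, and write $\ZZ^\dd = \ZZ \times X$ with $X = \ZZ^{\dd-1}$,
the first factor being the axis along which we blend.
We call $\{j\} \times X$ the $j$-th sheet.
For an interval~$I$ of integers we put $\calM_I = \Mat(I \times X, p)$,
with $\calM_{\le n}$ and $\calM_{>n}$ for the half spaces,
and we write $\calM^p_I$ if $p$ needs mention.
When $I$ is finite, we regard $\calM_I$ as a local operator algebra on~$X$
by merging the sites over each point of~$X$.
The group~$K$ is always that of~$X$.

\begin{definition}
A {\bf QCA} is a locality-preserving automorphism~$\alpha$ of some~$\Mat(\ZZ^\dd,p)$.
It is a {\bf shift} if every single-site algebra can be written as
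a tensor product of full matrix algebras,
each of which $\alpha$ maps into a single-site algebra.

A QCA~$\alpha$ of~$\Mat(\ZZ^\dd,p)$ {\bf blends into} a QCA~$\beta$ of~$\Mat(\ZZ^\dd,q)$
if there is a QCA~$\gamma$ of some~$\Mat(\ZZ^\dd,r)$ such that
$r = p$ and $\gamma = \alpha$ on all sufficiently negative sheets,
while $r = q$ and $\gamma = \beta$ on all sufficiently positive sheets.
\end{definition}

Let $\alpha$ be a QCA with spread~$\ell$.
The whole algebra is invertible with spread~$0$,
so $\alpha^{-1}$ also has spread~$\ell$ by~\ref{lem:inverse} (cf.~\cite{ANW}).
Hence, for every~$n \in \ZZ$,
\begin{equation}\label{eq:sandwich}
 \calM_{\le n-\ell} \subseteq \alpha(\calM_{\le n}) \subseteq \calM_{\le n+\ell},
 \qquad
 \calM_{> n+\ell} \subseteq \alpha(\calM_{> n}) \subseteq \calM_{> n-\ell}.
\end{equation}
We define two subalgebras of the slab algebra~$\calM_{(n-\ell,n+\ell]}$:
\begin{equation}\label{eq:boundary}
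 \calB_{n,\ell}(\alpha) = \alpha(\calM_{\le n}) \cap \calM_{> n-\ell},
 \qquad
 \calA_{n,\ell}(\alpha) = \alpha(\calM_{> n}) \cap \calM_{\le n+\ell}.
\end{equation}
The first is the {\bf boundary algebra} of~$\alpha$ on the positive axis,
denoted by~$\calB(n,\ell)$ in~\cite{Haah}.

\begin{lemma}[{cf.~\cite[Lem.~3.6, 3.8]{Haah}}]\label{lem:cut}
$\calA_{n,\ell}$ and $\calB_{n,\ell}$ are complements in~$\calM_{(n-\ell,n+\ell]}$.
In particular, both are invertible subalgebras on~$X$.
\end{lemma}

\begin{proof}
They commute because $\calM_{\le n}$ and $\calM_{>n}$ do.
For $x \in \calM_{(n-\ell,n+\ell]}$, take a Schmidt decomposition
$\alpha^{-1}(x) = \sum_i u_i \otimes v_i$ in $\calM_{\le n} \otimes \calM_{>n}$.
Then $x = \sum_i \alpha(u_i)\alpha(v_i)$, with all factors supported in~$\Supp(x)^{+2\ell}$.
The algebra $\alpha^{-1}(\calM_{\le n-\ell})$ lies in~$\calM_{\le n}$
and commutes with~$\alpha^{-1}(x)$, so by~\eqref{eq:schmidt} it commutes with each~$u_i$.
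Thus $\alpha(u_i)$ commutes with~$\calM_{\le n-\ell}$, which means $\alpha(u_i) \in \calB_{n,\ell}$.
In the same way $\alpha(v_i)$ commutes with~$\calM_{>n+\ell}$ and lies in~$\calA_{n,\ell}$.
\end{proof}

The next statement contains the identity announced in the introduction.

\begin{proposition-definition}\label{prop:index}
For a QCA~$\alpha$, the two expressions
\begin{equation}\label{eq:index}
 \cls{\calM_{(n,n+k]}} - \cls{\calA_{n,k}}
 \qquad\text{and}\qquad
 \cls{\calB_{m,\ell}} - \cls{\calM_{(m-\ell,m]}}
\end{equation}
have a common value in~$K$, the same for all $n,m \in \ZZ$ and all spreads $k,\ell$ of~$\alpha$.
We call it the {\bf index}~$\ind(\alpha)$.
It satisfies $\ind(\alpha \otimes \beta) = \ind(\alpha) + \ind(\beta)$
and $\ind(\alpha^{-1}) = -\ind(\alpha)$.
\end{proposition-definition}

\begin{proof}
Suppose first that $n + k \le m - \ell$.
By~\ref{lem:cut}, the three algebras
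\[
 \calM_{\le n-k} \otimes \calB_{n,k},
 \qquad
 \calA_{n,k} \otimes \calM_{(n+k,m-\ell]} \otimes \calB_{m,\ell},
 \qquad
 \calA_{m,\ell} \otimes \calM_{>m+\ell}
\]
together generate~$\Mat(\ZZ^\dd)$.
By~\eqref{eq:sandwich} and~\eqref{eq:boundary}, they are contained in
$\alpha(\calM_{\le n})$,
in $\alpha(\calM_{>n}) \cap \alpha(\calM_{\le m}) = \alpha(\calM_{(n,m]})$,
and in $\alpha(\calM_{>m})$, respectively.
But $\Mat(\ZZ^\dd)$ is the tensor product of the latter three,
and a tensor product of subspaces is the whole space only if no subspace is proper.
Therefore,
\begin{equation}\label{eq:slab}
 \alpha(\calM_{(n,m]}) = \calA_{n,k} \otimes \calM_{(n+k,m-\ell]} \otimes \calB_{m,\ell}.
\end{equation}
The restriction of~$\alpha$ to~$\calM_{(n,m]}$ is locality-preserving over~$X$.
Taking classes in~$K$ and cancelling $\cls{\calM_{(n+k,m-\ell]}}$, we get
\[
 \cls{\calM_{(n,n+k]}} + \cls{\calM_{(m-\ell,m]}} = \cls{\calA_{n,k}} + \cls{\calB_{m,\ell}},
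\]
so the two expressions in~\eqref{eq:index} agree.
Any two choices of~$(m,\ell)$ can be compared with one~$(n,k)$ far to their left,
and any two choices of~$(n,k)$ with one~$(m,\ell)$ far to their right.
Hence neither expression depends on the choices.

Finally, for a common spread~$\ell$ of $\alpha$ and~$\beta$, the definition~\eqref{eq:boundary} gives
\[
 \calB_{m,\ell}(\alpha \otimes \beta) = \calB_{m,\ell}(\alpha) \otimes \calB_{m,\ell}(\beta),
 \qquad
 \calA_{m-\ell,\ell}(\alpha^{-1}) = \alpha^{-1}(\calB_{m,\ell}(\alpha)) \cong \calB_{m,\ell}(\alpha).
\]
Substituting these in~\eqref{eq:index} yields the two formulas.
\end{proof}

To construct a blending, we read~\eqref{eq:slab} as a prescription.

\begin{proposition}\label{prop:blend}
A QCA~$\alpha$ blends into a QCA~$\beta$ if and only if $\ind(\alpha) = \ind(\beta)$.
\end{proposition}

\begin{proof}
Suppose $\gamma$ blends $\alpha$ into~$\beta$, and use a common spread for all three.
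For very negative~$m$, the second expression in~\eqref{eq:index} is the same for~$\gamma$ as for~$\alpha$.
For very positive~$n$, the first is the same for~$\gamma$ as for~$\beta$.
So $\ind(\alpha) = \ind(\gamma) = \ind(\beta)$.

Conversely, let $\alpha$ on~$\Mat(\ZZ^\dd,p)$ and $\beta$ on~$\Mat(\ZZ^\dd,q)$
have equal index and a common spread~$\ell$.
Put $n = -\ell-1$ and $m = \ell$, so that
$\calA = \calA_{n,\ell}(\alpha)$ lives on negative sheets and
$\calB = \calB_{m,\ell}(\beta)$ on positive sheets.
The equality of indices reads
$\cls{\calM^p_{(n,-1]}} - \cls{\calA} = \cls{\calB} - \cls{\calM^q_{(0,m]}}$.
By~\ref{prop:K}(i), for some~$w$ there is an isomorphism
\[
 \phi : \calM^p_{(n,-1]} \otimes \Mat(X,w) \otimes \calM^q_{(0,m]}
 \longrightarrow \calA \otimes \Mat(X,w) \otimes \calB
\]
that is locality-preserving over~$X$.
Let $r$ equal $p$ on the negative sheets, $w$ on sheet~$0$, and $q$ on the positive sheets.
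Then $\phi$ maps $\calM^r_{(n,m]}$ onto $\calA \otimes \calM^r_{\{0\}} \otimes \calB$.
Define
\[
 \gamma = \alpha \ \text{ on } \calM^r_{\le n},
 \qquad
 \gamma = \phi \ \text{ on } \calM^r_{(n,m]},
 \qquad
 \gamma = \beta \ \text{ on } \calM^r_{>m}.
\]
The algebra $\alpha(\calM^r_{\le n})$ lies in~$\calM^r_{\le -1}$ and commutes with~$\calA$.
It contains $\calM^r_{\le n-\ell}$ and~$\calB_{n,\ell}(\alpha)$,
so by~\ref{lem:cut} it generates $\calM^r_{\le -1}$ together with~$\calA$.
Likewise, $\beta(\calM^r_{>m})$ and $\calB$ commute and generate~$\calM^r_{>0}$.
Hence the three images commute with one another and generate~$\Mat(\ZZ^\dd,r)$,
and $\gamma$ extends to a surjective endomorphism of that algebra.
It is injective because $\Mat(F,r)$ is simple for every finite~$F$.
It is locality-preserving because $\alpha$ and~$\beta$ are,
while $\phi$ has bounded spread along~$X$ and involves only the sheets in~$(n-\ell,m+\ell]$.
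So $\gamma$ is a QCA that blends $\alpha$ into~$\beta$.
\end{proof}

It remains to find which indices occur, in general and for shifts.

\begin{lemma}[{cf.~\cite[Lem.~3.9]{Haah}}]\label{lem:pump}
For every invertible $\calB \subseteq \Mat(X,p)$
there is a QCA~$\sigma_\calB$ of index~$\cls{\calB}$.
If $\calB = \Mat(X,p)$, it is the translation by one sheet.
\end{lemma}

\begin{proof}
Let $\calA$ be a complement of~$\calB$ with spread~$\ell \ge 1$.
Place a copy of~$\Mat(X,p)$ on every sheet, and mark the $j$-th copy by a superscript~$(j)$.
By~\ref{lem:factor}, the resulting local operator algebra on~$\ZZ^\dd$ is
$\bigotimes_{j \in \ZZ} (\calA^{(j)} \otimes \calB^{(j)})$.
Let $\sigma_\calB$ be the automorphism that fixes every factor~$\calA^{(j)}$
and moves every~$\calB^{(j)}$ to~$\calB^{(j+1)}$.
A single-site operator $\sum_i a_i^{(j)} b_i^{(j)}$, decomposed as in~\ref{def:invertible},
goes to $\sum_i a_i^{(j)} b_i^{(j+1)}$, so $\sigma_\calB$ has spread~$\ell$.
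Since $\sigma_\calB(\calM_{\le 0}) = \calM_{\le 0} \otimes \calB^{(1)}$,
we have $\calB_{0,\ell}(\sigma_\calB) = \calM_{(-\ell,0]} \otimes \calB^{(1)}$,
and the index is~$\cls{\calB}$.
\end{proof}

\begin{lemma}[{cf.~\cite[\S3]{Yang}}]\label{lem:shift}
The indices of shifts are exactly the elements of~$\Kfull$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a shift with spread~$\ell$, and discard its factors of dimension one.
Write $\calM_{\le 0} = \calU \otimes \calV$,
where $\calU$ is the product of the factors that $\alpha$ sends into~$\calM_{\le -\ell}$
and $\calV$ is the product of those it sends into~$\calM_{>-\ell}$.
Then $\calB_{0,\ell} = (\alpha(\calU) \otimes \alpha(\calV)) \cap \calM_{>-\ell} = \alpha(\calV)$.
The factors of~$\calV$ are single-site matrix algebras on the sheets in~$(-2\ell,0]$.
Merging those over each point of~$X$ gives
$\Mat(X,q) \cong \calV \cong \calB_{0,\ell}$ for some~$q$, so $\ind(\alpha) \in \Kfull$.

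Conversely, $\cls{\Mat(X,q_1)} - \cls{\Mat(X,q_2)}$ is the index of the shift
$\sigma_{\Mat(X,q_1)} \otimes \sigma_{\Mat(X,q_2)}^{-1}$.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.15]{Haah}}]\label{thm:main}
Let $\dd \ge 1$.
Blending along a fixed axis is an equivalence relation on QCA on~$\ZZ^\dd$,
and its classes form an abelian group under tensor product.
The classes of shifts form a subgroup,
and the quotient is isomorphic to the Brauer group of invertible subalgebras on~$\ZZ^{\dd-1}$.
The isomorphism takes a QCA to the Brauer class of any of its boundary algebras,
and its inverse takes $[\calB]$ to the class of~$\sigma_\calB$.
\end{theorem}

\begin{proof}
By~\ref{prop:blend}, blending is the relation of having the same index.
The index turns $\otimes$ into~$+$ by~\ref{prop:index},
and it is onto~$K$ because
$\cls{\calB_1} - \cls{\calB_2} = \ind(\sigma_{\calB_1} \otimes \sigma_{\calB_2}^{-1})$
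by~\ref{lem:pump}.
So the blending classes form an abelian group isomorphic to~$K$.
By~\ref{lem:shift}, the classes of shifts correspond to~$\Kfull$,
and $K/\Kfull$ is the Brauer group by~\ref{prop:K}(ii).
The last assertion holds because
$\ind(\alpha) \equiv \cls{\calB_{m,\ell}(\alpha)}$ modulo~$\Kfull$
and $\ind(\sigma_\calB) = \cls{\calB}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The argument departs from that of~\cite{Haah} in three places.
First, the trace computation in~\ref{lem:factor}
replaces the decomposition into simple summands in~\cite[Lem.~2.3, 2.4]{Haah},
and working with complements makes the double commutant result~\cite[Prop.~2.7]{Haah} unnecessary.
Second, in~\ref{lem:cut} the components of a shortest decomposition
already lie in the two algebras at the cut,
so the splitting lemmas and Haar averages of~\cite[Lem.~3.3, 3.4, 3.6]{Haah} are not needed.
Third, and most importantly,
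the single insertion in~\ref{prop:blend} does the work of~\cite[3.11--3.14]{Haah}.
We never write $\alpha \otimes \alpha^{-1}$ as a circuit,
move or reverse an interface,
or attach translations to a half space.
The proof also computes the group of blending classes before shifts are divided out:
it is~$K$.
This is the counterpart for blending of Ludewig's isomorphism~\cite{Ludewig},
obtained without homotopy theory.
We have not treated the comparison of blending with circuit equivalence,
which is not part of~\ref{thm:main}; see~\cite{JY,Ludewig}.

All we used about the metric space~$X$ is that its balls are finite,
so the proof applies to QCA on~$\ZZ \times X$ for any such~$X$.
Moreover, no step produces unbounded local dimensions from bounded ones.
In particular, the assignment~$w$ in~\ref{prop:K}(i)
is that of the local operator algebra containing~$\calC$.
The theorem therefore also holds, with the same proof,
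if every local dimension assignment in the definitions is required to be bounded.

\end{document}
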